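# A short proof of Müller's existence theorem for elastic curves above an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that the bending energy attains its minimum among pseudographs with fixed ends lying above an obstacle, and that some minimizer is ∩-shaped and concave on top. We give a short elementary proof of the full theorem. Below the critical energy, a pointwise trigonometric inequality bounds the length of every competitor, so the direct method applies without penalization. Concavity follows afterwards by replacing a single arc with its chord. The proof gives a better length bound, needs no differentiability of the obstacle, and describes all minimizers.

## 1. The theorem and earlier work

### Setting

Let $\psi\in C([0,1])$ satisfy $\psi(0),\psi(1)\le 0$ and $S:=\max\psi\ge 0$. We use the definitions of Müller [M], with the numbering of the arXiv version.

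A *pseudograph* is a curve $\gamma=(\gamma_1,\gamma_2)\in W^{1,1}((0,1);\mathbb R^2)\cap W^{2,1}_{\rm loc}((0,1);\mathbb R^2)$ such that

- $\inf|\gamma'|>0$ and $\gamma_1'\ge0$;
- $\gamma_2\circ\gamma_1^{-1}\in W^{2,2}_{\rm loc}(\gamma_1(a),\gamma_1(b))$ whenever $\gamma_1'>0$ on $(a,b)$.

Let $P_\psi$ be the set of pseudographs from $(0,0)$ to $(1,0)$ with $\gamma_2\ge\psi\circ\gamma_1$. Write $\mathcal L$ for length and $N$ for the unit normal, and put
$$
\mathcal E(\gamma)=\int_\gamma\kappa^2\,ds=\int_0^1\frac{\langle\gamma'',N\rangle^2}{|\gamma'|^3}\,dt,
\qquad \alpha=\inf_{P_\psi}\mathcal E .
$$

We call $\gamma\in P_\psi$ a *cap* if it is ∩-shaped and concave on the top. This means that there are $0\le\beta_1<\beta_2\le1$ such that

- $\gamma$ runs vertically upwards on $[0,\beta_1]$ and vertically downwards on $[\beta_2,1]$, where either leg may be a single point;
- $\gamma_1'>0$ on $(\beta_1,\beta_2)$, the inverse of $\gamma_1|_{(\beta_1,\beta_2)}$ lies in $W^{1,1}(0,1)$, and $\gamma_2\circ\gamma_1^{-1}$ is concave on $(0,1)$.

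A *weak reparametrization* is a change of parameter by a bijection $\phi$ with $\phi,\phi^{-1}\in W^{1,1}$. Finally, set
$$
G(p)=\int_0^p\frac{dt}{(1+t^2)^{5/4}},\qquad
c_0=\int_{\mathbb R}\frac{dt}{(1+t^2)^{5/4}},\qquad
\Phi(p)=p+\sqrt{1+p^2},
$$
$$
U_0(x)=\frac{2}{c_0}\Big(1+G^{-1}\big(\tfrac{c_0}{2}-c_0x\big)^2\Big)^{-1/4}\quad(0<x<1),\qquad U_0(0)=U_0(1)=0 .
$$
Both $G$ and $\Phi$ are strictly increasing on $\mathbb R$. Let $\Gamma$ be the concatenation of the three curves
$$
(0,t),\ \ 0\le t\le S;\qquad (t,S+U_0(t)),\ \ 0\le t\le1;\qquad (1,S-t),\ \ 0\le t\le S .
$$

**Theorem.** *The infimum $\alpha$ is attained in $P_\psi$, and every minimizer is a cap. Moreover:*

1. *$\alpha\le c_0^2$.*
2. *If $\alpha<c_0^2$, then every minimizer $\gamma$ has a vertical tangent at no more than one of its two endpoints, and*
$$
\mathcal L(\gamma)\le\Phi\Big(G^{-1}\big(\tfrac12\sqrt\alpha\big)\Big). \tag{1}
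$$
3. *If $\alpha=c_0^2$, then $\Gamma$ has a weak reparametrization that lies in $P_\psi$ and is a minimizer. Its length is*
$$
2S+\frac1{c_0}\int_{\mathbb R}\frac{dt}{(1+t^2)^{3/4}} .
$$

### What was known

Dall'Acqua and Deckelnick [DD] studied this problem among graphs and proved existence for small obstacles. Müller showed that graph minimizers need not exist [M, Theorem 1.1]. That separate result is neither used nor reproved here.

Müller's Main Existence Theorem [M, Theorem 1.4] is the theorem above, with three differences. It assumes in addition that $\psi(0),\psi(1)<0<S$ and that $\psi$ has bounded one-sided derivatives. It describes one minimizer rather than all of them. In place of (1), it gives
$$
\mathcal L(\gamma)\le\max\left\{2\big(S+\|\psi'\|_\infty\big)+1,\ \ \Phi\Big(G^{-1}\Big(\sqrt{\tfrac{\alpha+c_0^2}{2}}-\tfrac{c_0}{2}\Big)\Big)\right\}. \tag{2}
$$
For $\alpha<c_0^2$ we have $\frac12(\sqrt\alpha+c_0)<\sqrt{(\alpha+c_0^2)/2}$. Hence the right side of (1) is strictly smaller than the second entry in (2), and our theorem contains [M, Theorem 1.4].

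The proof in [M] first minimizes $\mathcal E+\varepsilon\mathcal L$. It turns the minimizers into caps through an auxiliary "trace-length" problem, whose solution uses sets of finite perimeter, BV compactness and regularity for a variational inequality. It then bounds their lengths, using in one case the Euler–Lagrange equation and a maximum principle, and lets $\varepsilon\to0$.

Later work treats cone obstacles [Mi, Y1], clamped ends [GO], the $p$-elastic energy of graphs [DMOY], and nongraphical curves [MY]; see the overview in [Y2]. In particular, [DMOY] derives the concavity of critical graphs from a measure-valued Euler–Lagrange equation. I know of no proof of the pseudograph theorem other than the original one.

### What is new

The main point is Lemma 2: *every* competitor with energy below $c_0^2$ satisfies an explicit length bound. It need not be concave, be minimal, or touch the obstacle. We can therefore prove existence first and concavity second. For a curve already known to be a minimizer, comparison with one chord suffices (Lemma 4), so we never need a regularity theorem for concave envelopes.

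None of the machinery listed above is used. Beyond calculus and elementary convexity, we need only weak compactness in $H^1(0,1)$, weak lower semicontinuity of the $L^2$ norm, and the compact embedding $H^1(0,1)\subset C([0,1])$.

Several ingredients are borrowed, and all are proved below.

- The function $G$ and the profile $U_0$ come from [DG, DD], and the curve $\Gamma$ comes from [M].
- For graphs, inequality (3) is [M, Proposition 2.1].
- The expression $\Phi$ appears in [M, Lemma 5.1], in a length bound for curves that are already caps. That a smallness condition on the energy is what yields a length bound for graphs is also remarked in [GG, Section 2].
- The idea that passing to the concave envelope lowers the energy is from [DD, Lemma 2.1]. Related convexity and cut-and-paste arguments for closed curves appear in [DMN, FKN].

## 2. Tangent angles

An *angle function* is a function $\theta\in H^1(0,L)\subset C([0,L])$, for some $L>0$, such that
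$$
|\theta|\le\frac\pi2,\qquad \int_0^L\cos\theta\,ds=1,\qquad\int_0^L\sin\theta\,ds=0 .
$$
Note that $L\ge1$. The *curve* and the *energy* of $\theta$ are
$$
(x(s),y(s))=\int_0^s(\cos\theta,\sin\theta),\qquad E(\theta)=\int_0^L\theta'^2\,ds .
$$
We call $\theta$ *admissible* if $y\ge\psi\circ x$. The first lemma is the usual passage to arclength.

**Lemma 1.** *If $\gamma\in P_\psi$ has finite energy, then its arclength parametrization is the curve of an admissible $\theta$. Conversely, if $\theta$ is admissible, then $\gamma(t)=(x(Lt),y(Lt))$ belongs to $P_\psi$. In both cases $\mathcal E(\gamma)=E(\theta)$ and $\mathcal L(\gamma)=L$.*

*Proof.* Let $\gamma\in P_\psi$. The vector $\gamma'$ is locally absolutely continuous, nonzero, and lies in the closed right half-plane. So $\gamma'=|\gamma'|(\cos\vartheta,\sin\vartheta)$ with $\vartheta$ locally absolutely continuous and $|\vartheta|\le\pi/2$. Differentiating gives $\langle\gamma'',N\rangle=|\gamma'|\vartheta'$.

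The arclength $\sigma(t)=\int_0^t|\gamma'|$ is a $C^1$ diffeomorphism from $(0,1)$ onto $(0,L)$, where $L=\mathcal L(\gamma)<\infty$. For $\theta=\vartheta\circ\sigma^{-1}$ we get
$$
\int_0^L\theta'^2\,ds=\int_0^1\frac{\vartheta'^2}{|\gamma'|}\,dt=\mathcal E(\gamma).
$$
If this is finite, then $\theta\in H^1(0,L)$, and $\theta$ is admissible because its curve is $\gamma\circ\sigma^{-1}$.

Conversely, let $\theta$ be admissible. Then $t\mapsto(x(Lt),y(Lt))$ lies in $W^{2,2}$, has constant speed $L$ and nondecreasing first component, and satisfies the endpoint and obstacle conditions. On an open interval where $\cos\theta>0$, the function $x$ is a $C^1$ diffeomorphism onto its image, and $(y\circ x^{-1})'=\tan(\theta\circ x^{-1})\in H^1_{\rm loc}$. So the curve is a pseudograph. ∎

We will use the function
$$
F(t)=\int_0^t\sqrt{\cos\tau}\,d\tau\qquad(|t|\le\pi/2),
$$
which is $C^1$, odd and strictly increasing. Substituting $p=\tan\tau$ gives $F(t)=G(\tan t)$ for $|t|<\pi/2$, and $F(\pm\pi/2)=\pm c_0/2$.

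To check the $W^{1,1}$ conditions in the definitions, we use the following consequence of monotone convergence.

> (∗) A continuous monotone function on a compact interval that is $C^1$ outside a finite set belongs to $W^{1,1}$.

## 3. The length bound

**Lemma 2.** *Let $\theta$ be an angle function with $E:=E(\theta)<c_0^2$, and put $m=G^{-1}(\frac12\sqrt E)$. Then $L\le\Phi(m)$, and $\theta$ does not take both of the values $\pm\pi/2$.*

*Proof.* By the Cauchy–Schwarz inequality,
$$
F(\max\theta)-F(\min\theta)\le\int_0^L|\theta'|\sqrt{\cos\theta}\,ds\le\sqrt E\,\Big(\int_0^L\cos\theta\,ds\Big)^{1/2}=\sqrt E. \tag{3}
$$
Put $\theta_0=\arctan m\in[0,\pi/2)$, so that $F(\theta_0)-F(-\theta_0)=\sqrt E$. By (3), either $\max\theta\le\theta_0$ or $\min\theta\ge-\theta_0$. This proves the second claim.

Since $-\theta$ is an angle function with the same length and energy, we may assume $\theta\le\theta_0$. Then
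$$
1+\sin\theta\le\Phi(m)\cos\theta\qquad\text{on }[0,L]. \tag{4}
$$
Indeed, both sides vanish where $\theta=-\pi/2$, and elsewhere $(1+\sin\theta)/\cos\theta=\Phi(\tan\theta)\le\Phi(m)$. Integrating (4) over $[0,L]$ gives $L\le\Phi(m)$. ∎

## 4. The comparison curve

**Lemma 3.** *The curve $\Gamma$ has a weak reparametrization in $P_\psi$ with energy $c_0^2$ and length $2S+\ell$, where*
$$
\ell=\frac1{c_0}\int_{-\pi/2}^{\pi/2}\frac{d\tau}{\sqrt{\cos\tau}}=\frac1{c_0}\int_{\mathbb R}\frac{dt}{(1+t^2)^{3/4}}<\infty .
$$

*Proof.* Let $\theta:[0,\ell]\to[-\pi/2,\pi/2]$ be the inverse of $t\mapsto c_0^{-1}\int_t^{\pi/2}(\cos\tau)^{-1/2}\,d\tau$. It decreases continuously from $\pi/2$ to $-\pi/2$ and satisfies $\theta'=-c_0\sqrt{\cos\theta}$ on $(0,\ell)$. In particular it is Lipschitz. On $(0,\ell)$ we have
$$
(F(\theta))'=-c_0\cos\theta,\qquad\big(\sqrt{\cos\theta}\,\big)'=\frac{c_0}{2}\sin\theta .
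$$
Integrating from $0$, with $(x,y)=\int_0^s(\cos\theta,\sin\theta)$, gives
$$
F(\theta)=\frac{c_0}{2}-c_0x,\qquad y=\frac2{c_0}\sqrt{\cos\theta}.
$$
Thus $(x(\ell),y(\ell))=(1,0)$. On $(0,\ell)$ we have $\tan\theta=G^{-1}(\frac{c_0}{2}-c_0x)$, so $y=U_0(x)$. The energy is $c_0^2\int_0^\ell\cos\theta\,ds=c_0^2$.

Now precede $\theta$ by the constant $\pi/2$ and follow it by the constant $-\pi/2$, each on an interval of length $S$. The result is an angle function on $[0,2S+\ell]$ with energy $c_0^2$, and its curve traces $\Gamma$. It is admissible, since the top has height at least $S\ge\psi$, and the legs have height at least $0\ge\psi(0),\psi(1)$.

The change of parameter between this curve and $\Gamma$ is an increasing homeomorphism, with derivative $1$ on the legs and $\cos\theta>0$ on the open top. By (∗), it and its inverse lie in $W^{1,1}$. Rescale the parameter to $[0,1]$ and apply Lemma 1. ∎

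The legs can be lengthened at no cost in energy, so the threshold $c_0^2$ in Lemma 2 is sharp.

## 5. Minimizers are caps

**Lemma 4.** *If $\theta$ minimizes $E$ among admissible angle functions, then $\theta$ is nonincreasing and its curve is a cap.*

*Proof.* Let $K$ be the convex hull of the curve. It is compact, and
$$
u(\xi)=\max\{\eta:(\xi,\eta)\in K\}\qquad(0\le\xi\le1)
$$
is concave. We have $u\circ x\ge y\ge\psi\circ x$, and hence $u\ge\psi$, because $x$ maps onto $[0,1]$.

Fix $\xi\in(0,1)$. Choose an affine function $h\ge u$ with $h(\xi)=u(\xi)$, and write its slope as $\tan\omega$ with $|\omega|<\pi/2$. Let
$$
T=\{s\in[0,L]:y(s)=h(x(s))\}.
$$
The $C^1$ function $y-h\circ x$ is nonpositive, vanishes on $T$, and has derivative $\sin(\theta-\omega)/\cos\omega$. Since $|\theta-\omega|<\pi$, it follows that
$$
\theta=\omega\quad\text{on }T\cap(0,L). \tag{5}
$$

*Claim: some $s\in T$ satisfies $x(s)=\xi$.*

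Suppose not. The point $(\xi,h(\xi))\in K$ is a convex combination, with positive weights, of points of the curve. These points lie on or below the graph of $h$, so they must all lie on it. Hence there are $a,b\in T$ with $x(a)<\xi<x(b)$, and in particular $a<b$.

Replace the arc from $a$ to $b$ by its chord. In other words, replace $\theta|_{[a,b]}$ by the constant $\omega$ on an interval of length $(x(b)-x(a))/\cos\omega$. By (5), the new function is continuous; if $a=0$ or $b=L$, there is nothing to match at that end. It therefore lies in $H^1$ and is an angle function. It is admissible because $h\ge\psi$, and its energy is
$$
E(\theta)-\int_a^b\theta'^2\,ds .
$$
By minimality, $\theta$ is constant on $[a,b]$. So the arc was already the chord, and $[a,b]\subset T$. But $x$ takes the value $\xi$ on $[a,b]$. This contradiction proves the claim.

The parameter $s$ given by the claim lies in $(0,L)$. It satisfies $y(s)=u(\xi)$ and, by (5), $x'(s)=\cos\omega>0$. Since $x$ is nondecreasing, no other parameter has $x=\xi$. As $\xi\in(0,1)$ was arbitrary,
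$$
x'>0\quad\text{and}\quad y=u\circ x\qquad\text{on }(s_1,s_2):=\{s:0<x(s)<1\}.
$$
So this part of the curve is the graph of the concave function $u$. The inverse of $x|_{[s_1,s_2]}$ lies in $W^{1,1}$ by (∗).

On $(s_1,s_2)$, the function $\theta=\arctan(u'\circ x)$ is nonincreasing. On $[0,s_1]$ and $[s_2,L]$ we have $x=0$ and $x=1$ respectively. If either interval is nondegenerate, then $\cos\theta=0$ on it, so $\theta$ is constant there. By continuity, $\theta$ is nonincreasing on $[0,L]$. Since $|\theta|<\pi/2$ on $(s_1,s_2)$, a nondegenerate left leg has $\theta=\pi/2$ and a nondegenerate right leg has $\theta=-\pi/2$. Thus the curve is a cap. ∎

## 6. Proof of the theorem

Lemma 3 gives assertions 1 and 3, and in particular existence when $\alpha=c_0^2$. By Lemma 1, $\alpha$ is the infimum of $E$ over admissible angle functions.

Suppose $\alpha<c_0^2$. Choose admissible $\theta_n\in H^1(0,L_n)$ with $E(\theta_n)\to\alpha$ and $\sup_nE(\theta_n)<c_0^2$. By Lemma 2, the lengths $L_n\ge1$ are bounded. The functions $\vartheta_n(t)=\theta_n(L_nt)$ satisfy
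$$
|\vartheta_n|\le\frac\pi2,\qquad\int_0^1\vartheta_n'^2\,dt=L_nE(\theta_n),
$$
so they are bounded in $H^1(0,1)$. Along a subsequence, $L_n\to L\ge1$, and $\vartheta_n\to\vartheta$ both weakly in $H^1$ and uniformly.

The curves $t\mapsto L_n\int_0^t(\cos\vartheta_n,\sin\vartheta_n)$ then converge uniformly. Since $\psi$ is continuous, the endpoint and obstacle conditions pass to the limit. Hence $\theta(s)=\vartheta(s/L)$ is admissible, and
$$
E(\theta)=\frac1L\int_0^1\vartheta'^2\,dt\le\liminf_{n\to\infty}\frac1{L_n}\int_0^1\vartheta_n'^2\,dt=\alpha .
$$
So $\alpha$ is attained in this case too.

Now let $\gamma\in P_\psi$ be any minimizer, for any value of $\alpha$, and let $\theta$ be its angle function. The cap property is unaffected by the change of parameter in Lemma 1, so $\gamma$ is a cap by Lemma 4.

If $\alpha<c_0^2$, Lemma 2 gives (1). Moreover, $\theta$ is nonincreasing and $|\theta|<\pi/2$ somewhere. Vertical tangents at both endpoints would therefore force $\theta(0)=\pi/2$ and $\theta(L)=-\pi/2$, which Lemma 2 excludes. This proves assertion 2 and completes the proof. ∎

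**Remark.** The same argument gives Müller's ∩-shape theorem [M, Theorem 1.3] for curves of finite energy: above any such $\gamma_0\in P_\psi$ there is a cap with no greater energy and no greater length.

To see this, minimize $E$ over the admissible angle functions for which $L\le\mathcal L(\gamma_0)$ and every point of $\gamma_0$ lies on or vertically below a point of the curve. This class contains the angle function of $\gamma_0$ and is closed under the convergence used in Section 6, so a minimizer exists. The chord replacement does not increase length and puts the chord above the removed arc, so it preserves the class. The proof of Lemma 4 then shows that the minimizer is a cap.
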